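\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bH}{\mathbf H}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\STFT}{\operatorname{STFT}}
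\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Sharp Embeddings and Entropy Numbers of Invariant Modulation Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be any closed subgroup of $O(d)$. We characterize the continuous and the compact embeddings between the $G$-invariant subspaces of the modulation spaces $M^{p,q}_m(\R^d)$, for all $0<p,q\le\infty$ and all invariant, polynomially moderate weights. For the spaces $M^p_m$, with weights that differ by a power of $1+|x|+|\omega|$, we determine the exact order of the entropy numbers in terms of the orbit types of $G$. In particular, for $d\ge2$ and $p<q$ the entropy numbers of $(M^p_m)_{rad}\hookrightarrow(M^q_m)_{rad}$ have order $n^{-\frac{d+1}{2}(1/p-1/q)}$. This improves Rauhut's upper bound $n^{-\frac{d+2}{3}(1/p-1/q)}$. The proofs rest on sampling and interpolation on the set of points in phase space with zero angular momentum. We also obtain radial Gaussian Gabor frames under the optimal density condition.
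\end{abstract}

\section{Introduction}

The modulation spaces $M^{p,q}_m$ measure a distribution $f$ on $\R^d$ by a weighted mixed norm of its short time Fourier transform $\STFT_gf(x,\omega)=\langle f,M_\omega T_xg\rangle$, where $T_x$ is translation and $M_\omega$ is modulation \cite{GrBook}. Because of these shifts, an embedding between two modulation spaces with the same weight is never compact. Embeddings that become compact through a change of weight are studied in \cite{HPP,PT}. A second source of compactness is symmetry, as is well known for Sobolev and Besov spaces \cite{Strauss,HV,SS,KLSS}.

For modulation spaces the effect of symmetry was found by Rauhut \cite{Rau}. Write $M^p_s$ for $M^{p,p}_m$ with $m=(1+|\omega|)^s$, and let $d\ge2$, $1\le p\le q\le\infty$ and $\alpha=1/p-1/q$. His embedding theorem states that $(M^p_s)_{rad}\hookrightarrow(M^q_t)_{rad}$ exactly when $t-s\le(d-1)\alpha$, with compactness exactly when $p<q$ and the inequality is strict. For $p<q$ he also gave the entropy bound
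\begin{equation}\label{old}
e_n\big((M^p_m)_{rad}\hookrightarrow(M^q_m)_{rad}\big)\le Cn^{-\frac{d+2}{3}\alpha}.
\end{equation}
We know of no later improvement of these results. They are obtained by discretizing the space of all orbits in $\R^{2d}$, which has dimension three.

We show that most of these orbits are not needed. If $G\subset O(d)$ is a closed subgroup with Lie algebra $\fg$, then the STFT of a $G$-invariant distribution is controlled by its values on the cone
\begin{equation}\label{defN}
\cN=\{(x,\omega):\ Xx\cdot\omega=0\text{ for all }X\in\fg\},
\end{equation}
and on well separated orbits in $\cN$ these values can be prescribed freely. This leads to a necessary and sufficient condition for continuity, and one for compactness, of
\[
(M^{p_1,q_1}_{m_1})_G\hookrightarrow(M^{p_2,q_2}_{m_2})_G
\]
for every $G$, all exponents in $(0,\infty]$ and all invariant, polynomially moderate weights (Theorem \ref{thm_embed}). For the weights $(1+|\omega|)^s$ the role of $d-1$ is taken by the least dimension of a non-zero orbit (Theorem \ref{thm_sob}). The entropy numbers depend on all orbit types, and we determine their exact order, logarithmic factors included (Theorem \ref{thm_entropy}). In the radial case the true order in \eqref{old} is
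\[
n^{-\frac{d+1}{2}\alpha},
\]
which is smaller by a power of $n$ in every dimension $d\ge2$. It also turns out that the necessity part of the abstract embedding criterion of \cite{Rau} fails for general weights, see Remark \ref{rem_corr}. Our proofs do not use the results of that paper.

Several of our tools come from elsewhere. Passing to sequence spaces by two retractions is the method of Feichtinger and Gr\"ochenig \cite{FG}, which \cite{Rau} also follows. The cone $\cN$ is the zero set of the moment map. That it governs invariant holomorphic functions is a principle going back to Kempf and Ness \cite{KN} and to Guillemin and Sternberg \cite{GS}. Asymptotics of invariant reproducing kernels are known at a regular level \cite{MZ}, along a fixed ray \cite{FW}, and as scaling limits at a singular point \cite{Ga}. We need a lower bound that is uniform as the base point approaches the singularities of $\cN$. This is the main step of the paper (Theorem \ref{thm_peak}).

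Section 2 treats a general group. After the two pointwise estimates it contains the discretization, the embedding theorems and the entropy numbers. Section 3 specializes to radial functions and constructs radial Gabor frames with two indices instead of three.

\section{Modulation spaces of invariant elements}
\subsection{Notation and Preliminaries}

We write $a\lesssim b$ if $a\le Cb$ with a constant independent of the variables in question, and $a\asymp b$ if also $b\lesssim a$. We identify $(x,\omega)\in\R^{2d}$ with $z=x-\ii\omega\in\C^d$ and put $\langle z,w\rangle=\sum z_j\overline{w_j}$. A \emph{weight} is a positive measurable function $m$ with $m(z+u)\le C(1+|u|)^am(z)$ for some $C,a$. For $0<p,q\le\infty$ let
\[
\|F|L^{p,q}_m\|=\Big(\int_{\R^d}\Big(\int_{\R^d}|F(x,\omega)|^pm(x,\omega)^p\,dx\Big)^{q/p}d\omega\Big)^{1/q},
\]
with the usual changes for infinite exponents, here and below. With $\tau=\min\{1,p,q\}$, the $\tau$-th power of this quasi-norm is subadditive.

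Let $\varphi(t)=2^{d/4}e^{-\pi|t|^2}$, let $\cB$ be the Bargmann transform, and put
\[
Vf(z)=\cB f(z)e^{-\pi|z|^2/2}=e^{\pi\ii x\cdot\omega}\STFT_\varphi f(x,\omega).
\]
The space $M^{p,q}_m$ consists of all $f\in\cS'(\R^d)$ with $\|f|M^{p,q}_m\|=\|Vf|L^{p,q}_m\|<\infty$, and $M^p_m=M^{p,p}_m$. It is complete, and convergence in it implies pointwise convergence of $Vf$ \cite{GrBook,GaS}.

We use the following standard facts \cite{Ba,GrBook}. The transform $\cB$ commutes with $O(d)$ and maps $\cS'$ bijectively onto the entire functions $F$ for which $F(z)e^{-\pi|z|^2/2}$ is polynomially bounded. The operator
\[
P\Phi(z)=\int_{\C^d}\Phi(w)\,e^{\pi\ii\Im\langle z,w\rangle-\pi|z-w|^2/2}\,dw
\]
commutes with $O(d)$ and projects the polynomially bounded measurable functions onto $V(\cS')$.

For fixed $z$, the function $u\mapsto|Vf(z+u)|e^{\pi|u|^2/2}$ is the modulus of an entire function. The Schwarz lemma therefore gives
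\begin{equation}\label{schwarz}
|Vf(z+u)|\le e^{\pi/2}|u|\sup_{|v|\le1}|Vf(z+v)|\qquad\text{if }Vf(z)=0,\ |u|\le1.
\end{equation}
Put $f^*(z)=\sup_w|Vf(w)|e^{-|z-w|}$. The submean value inequality gives $(f^*)^\tau\lesssim|Vf|^\tau*e^{-\tau|\cdot|}$, and so by Minkowski's inequality
\begin{equation}\label{max}
\|f^*|L^{p,q}_m\|\lesssim\|f|M^{p,q}_m\|.
\end{equation}

Throughout, $G$ is a closed subgroup of $O(d)$ with Haar probability measure $dA$. It acts unitarily on $\C^d$, and $(M^{p,q}_m)_G$ denotes the closed subspace of invariant elements. All weights are assumed to be invariant. Since $\langle Xz,z\rangle=2\ii\,Xx\cdot\omega$, the cone \eqref{defN} is
\[
\cN=\{z\in\C^d:\ \langle Xz,z\rangle=0\text{ for all }X\in\fg\}.
\]
We denote both Haar and Lebesgue measure by $|\cdot|$ and define
\begin{gather*}
\rho(z,w)=\min_{A\in G}|z-Aw|,\qquad U(z,r)=\{w\in\C^d:\rho(z,w)\le r\},\\
\theta_z(r)=|\{A\in G:|Az-z|\le r\}|,\qquad\mu(z)=1/\theta_z(1),\qquad\nu(z)=\nu(\omega)=\mu(0,\omega).
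\end{gather*}
By comparing volumes of balls one sees that $U(z,r)$ contains at most $(1+2r/\eps)^{2d}$ points with mutual $\rho$-distances at least $\eps$. We call this the \emph{packing bound}.

\begin{Lemma}\label{lem_geo}
\begin{itemize}
\item[(a)] For $z,w\in\C^d$ and $r,\lambda>0$ we have $|\{A:|Az-w|\le\lambda r\}|\le(1+2\lambda)^{2d}\theta_z(r)$. Consequently
\begin{equation}\label{gauss}
\int_G\Big(1+\frac{|Az-w|}{r}\Big)^3e^{-\pi|Az-w|^2/(4r^2)}\,dA\le C_d\,\theta_z(r).
\end{equation}
\item[(b)] The functions $\mu$ and $\nu$ are invariant weights, and $\nu\le\mu$. For fixed $r>0$,
\[
|U(z,r)|\asymp\mu(z),\qquad|\{\eta\in\R^d:\rho(\eta,\omega)\le r\}|\asymp\nu(\omega).
\]
\end{itemize}
\end{Lemma}
\begin{proof}
(a) In the ball of radius $\lambda r$ about $w$ choose a maximal set of points $A_jz$ with mutual distances greater than $r$. There are at most $(1+2\lambda)^{2d}$ of them. The sets $\{A:|Az-A_jz|\le r\}$ have measure $\theta_z(r)$ and cover the set in question. Summing over shells gives \eqref{gauss}.

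(b) Invariance and $\nu\le\mu$ are clear. By (a) and $\theta_z(1)\le\theta_w(1+2|z-w|)$, both functions are weights. The function $w\mapsto|\{A:|Az-w|\le r\}|$ has integral $c_dr^{2d}$. It vanishes outside $U(z,r)$, is at most $3^{2d}\theta_z(r)$, and is at least $\theta_z(r/2)$ on $U(z,r/2)$. Together with (a) this proves the first equivalence. The same argument in $\R^d$ proves the second.
\end{proof}

\subsection{Concentration and peak functions}

\begin{Def}
A point $z_0\in\cN$ is a \emph{foot} of $z\in\C^d$ if $F(z)=F(z_0)$ for all invariant entire functions $F$, and $|z-z_0|^2\le|z|^2-|z_0|^2$.
\end{Def}

If $z_0$ is a foot of $z$ and $f\in\cS'$ is invariant, then
\begin{equation}\label{conc}
|Vf(z)|\le|Vf(z_0)|\,e^{-\pi|z-z_0|^2/2}.
\end{equation}
To find a foot we minimize the norm on a complex orbit, as in \cite{KN}. We use the polar decomposition of the complexified group, that is, the fact that $G\exp(\ii\fg)$ is a subgroup of $GL(d,\C)$, see \cite{GRS}.

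\begin{Lemma}\label{lem_foot}
Every $z\in\C^d$ has a foot.
\end{Lemma}
\begin{proof}
Let $X_n$ minimize $|e^{\ii X}z|$ over $\{X\in\fg:\|X\|\le n\}$, and put $z_n=e^{\ii X_n}z$. Then $|z_n|$ decreases to the infimum $a$ of the norm on $G\exp(\ii\fg)z$. Let $z_0$ be a limit point of $(z_n)$. For $Y\in\fg$ and real $t$ we have $|e^{\ii tY}z_0|\ge a=|z_0|$. Differentiating at $t=0$ shows that $z_0\in\cN$. If $F$ is invariant and entire, then $t\mapsto F(e^{tX_n}z)$ is constant on $\R$ and hence on $\C$. So $F(z_0)=F(z)$.

The matrix $Q=-\ii X_n$ is Hermitian and $z=e^Qz_n$. By minimality $|e^{tQ}z_n|\ge|z_n|$ for $0\le t\le1$, whence $\langle Qz_n,z_n\rangle\ge0$. Since $e^Q\ge1+Q$, we obtain $\langle z,z_n\rangle\ge|z_n|^2$. This means that $|z-z_n|^2\le|z|^2-|z_n|^2$, and we pass to the limit.
\end{proof}

In the other direction, every orbit in $\cN$ carries an invariant wave packet. The average of a shifted Gaussian over $G$ is an oscillatory integral. We show that it has no significant cancellation at one of boundedly many scales, and we return to the original scale by taking a power.

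\begin{Theorem}\label{thm_peak}
There is a constant $C$, depending only on $G$, such that for every $\zeta\in\cN$ there is an invariant $\phi_\zeta\in\cS(\R^d)$ with
\[
V\phi_\zeta(\zeta)=1,\qquad|V\phi_\zeta(z)|\le Ce^{-\pi\rho(z,\zeta)^2/4}\quad\text{for all }z\in\C^d.
\]
\end{Theorem}
\begin{proof}
Put $\ell(A)=|A\zeta-\zeta|$ and $\sigma(A)=\Im\langle A\zeta,\zeta\rangle$. Then $\ell(A^{-1})=\ell(A)$ and $\ell(AB)\le\ell(A)+\ell(B)$. Expanding $\langle(A-1)(B-1)\zeta,\zeta\rangle$ gives
\begin{equation}\label{cocycle}
|\sigma(AB)-\sigma(A)-\sigma(B)|\le\ell(A)\ell(B).
\end{equation}

\emph{Step 1: bounds for the phase.} Let $0<\eps\le1$ and $\mathcal O=\{e^X:X\in\fg,\ \|X\|\le\eps\}$, where $\|X\|$ is the operator norm. For such an $X$, decompose $\zeta=\sum v_j$ into orthogonal eigenvectors with eigenvalues $\ii t_j$. Since $\zeta\in\cN$, we have $\sum t_j|v_j|^2=0$. Hence
\[
\sigma(e^X)=\sum(\sin t_j-t_j)|v_j|^2,\qquad\ell(e^X)^2=\sum4\sin^2(t_j/2)|v_j|^2,
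\]
and therefore
\begin{equation}\label{near}
|\sigma(B)|\le\eps\,\ell(B)^2\qquad\text{for }B\in\mathcal O.
\end{equation}
Cover $G$ by non-empty compact sets $E_1,\dots,E_K$ with $E_j^{-1}E_j\subset\mathcal O$. Their number depends only on $G$ and $\eps$. For any $A\in G$, two of $1,A,\dots,A^K$ lie in the same $E_j$, so $A^k\in\mathcal O$ for some $1\le k\le K$. By \eqref{cocycle} we have $|\sigma(A^k)-k\sigma(A)|\le k^2\ell(A)^2/2$. With \eqref{near} this gives
\begin{equation}\label{sector}
|\sigma(A)|\le2K\ell(A)^2\qquad\text{for }A\in G.
\end{equation}
Let $A_j$ minimize $\ell$ on $E_j$ and put $r_j=\ell(A_j)$. Each $A\in E_j$ equals $A_jB$ with $B\in\mathcal O$ and $\ell(B)\le2\ell(A)$. Thus \eqref{cocycle}--\eqref{sector} yield
\begin{equation}\label{piece}
|\sigma(A)|\le2Kr_j^2+4\eps\ell(A)^2+2r_j\ell(A)\le4\eps\ell(A)^2+4Kr_j\ell(A),\qquad A\in E_j.
\end{equation}

\emph{Step 2: choice of the scale.} Let $L\ge2$ be an integer. The $K+1$ intervals $(R/L,RL]$ with $R=1,L^2,\dots,L^{2K}$ are disjoint, so one of them contains no $r_j$. Fix this $R$ and put $u=u(A)=\ell(A)/R$. If $A\in E_j$ and $u\le L$, then $r_j\le RL$, hence $r_j\le R/L$, and we apply \eqref{piece}. If $u>L$ we apply \eqref{sector}. In both cases
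\[
|\sigma(A)|/R^2\le4(\eps+K/L)(1+u)^3.
\]
Consider
\[
I=\int_Ge^{\pi(\langle\zeta,A\zeta\rangle-|\zeta|^2)/R^2}dA=\int_Ge^{-\pi u^2/2}e^{-\pi\ii\sigma(A)/R^2}dA.
\]
From $|e^{\ii t}-1|\le|t|$ and \eqref{gauss} we get
\[
|I|\ge\big(e^{-\pi/2}-4\pi C_d(\eps+K/L)\big)\theta_\zeta(R).
\]
We choose first $\eps$ and then $L$, both independent of $\zeta$, so that $|I|\ge\theta_\zeta(R)/10$.

\emph{Step 3: taking a power.} The function
\[
\Psi(z)=I^{-1}\int_Ge^{\pi(\langle z,A\zeta\rangle-|\zeta|^2/2)/R^2}dA
\]
is entire and invariant, and $\Psi(\zeta)=e^{\pi|\zeta|^2/(2R^2)}$. By \eqref{gauss},
\[
|\Psi(z)|e^{-\pi|z|^2/(2R^2)}\le|I|^{-1}\int_Ge^{-\pi|z-A\zeta|^2/(2R^2)}dA\le10\,C_d\,e^{-\pi\rho(z,\zeta)^2/(4R^2)}.
\]
Since $R^2$ is an integer not exceeding $L^{4K}$, we may define $\phi_\zeta$ by $\cB\phi_\zeta=\Psi^{R^2}$.
\end{proof}

\subsection{Banach frames and sequence spaces}

\begin{Def}
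Let $0<\delta\le1$. A family $(\zeta_i)_{i\in I}$ in $\cN$ is a \emph{$\delta$-net} if $\inf_{i\ne j}\rho(\zeta_i,\zeta_j)>0$ and the sets $U(\zeta_i,\delta)$ cover $\cN$.
\end{Def}

Every maximal $\delta$-separated subset of $(\cN,\rho)$ is a $\delta$-net. Fix a net $\zeta_i=(x_i,\omega_i)$. For $Y=L^{p,q}_m$ let $Y^\flat$ be the space of sequences with
\[
\|\lambda|Y^\flat\|=\Big\|\sum_i|\lambda_i|\chi_{U(\zeta_i,6)}\Big|Y\Big\|<\infty,
\]
and put $\lambda^*(z)=\sum_i|\lambda_i|e^{-\rho(z,\zeta_i)}$. Choose a maximal $1$-separated family $(\eta_k)$ in $(\R^d,\rho)$ and a partition $I=\bigcup_kI_k$ with $\rho(\omega_i,\eta_k)\le1$ for $i\in I_k$. Let
\[
\|\lambda|\ell^{p,q}\|=\Big(\sum_k\Big(\sum_{i\in I_k}|\lambda_i|^p\Big)^{q/p}\Big)^{1/q}.
\]

\begin{Lemma}\label{lem_seq}
With $\widehat m=m\,(\mu/\nu)^{1/p}\nu^{1/q}$ we have
\[
\|\lambda^*|Y\|\asymp\|\lambda|Y^\flat\|\asymp\|(\lambda_i\widehat m(\zeta_i))_i|\ell^{p,q}\|.
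\]
If $\Phi\ge0$ is invariant and $\Phi(z+u)\le e^{|u|}\Phi(z)$ for all $z,u$, then
\begin{equation}\label{sample}
\|(\Phi(\zeta_i))_i|Y^\flat\|\lesssim\|\Phi|Y\|.
\end{equation}
This applies to $\Phi=\lambda^*$, and to $\Phi=f^*$ for invariant $f$.
\end{Lemma}
\begin{proof}
The sets $U(\zeta_i,6)$ have bounded overlap by the packing bound, and \eqref{sample} follows. If $\Lambda\subset\C^d$ is a lattice of covering radius at most $1$, then
\[
e^{-6}\chi_{U(\zeta_i,6)}(z)\le e^{-\rho(z,\zeta_i)}\le\sum_{n\in\Lambda}e^{1-|n|}\chi_{U(\zeta_i,6)}(z-n).
\]
The norms of translations on $Y$ grow polynomially, so this gives the first equivalence.

For the second, let $\psi_{i,r}(\eta)=|\{y\in\R^d:(y,\eta)\in U(\zeta_i,r)\}|$. This function is invariant, vanishes for $\rho(\eta,\omega_i)>r$, and has integral $|U(\zeta_i,r)|\asymp\mu(\zeta_i)$. It satisfies $\psi_{i,r}(\eta)\le\psi_{i,r+\rho(\eta,\eta')}(\eta')$. If $\rho(\eta',\omega_i)\le1$, we thus have $\psi_{i,6}(\eta)\le\psi_{i,13}(\eta')$ for all $\eta$, and $\psi_{i,1}(\eta')\le\psi_{i,6}(\eta)$ whenever $\rho(\eta,\omega_i)\le2$. Integrating over these $\eta'$ and using Lemma \ref{lem_geo}(b), we find
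\[
\chi_{\{\rho(\cdot,\omega_i)\le2\}}\lesssim\frac{\nu(\zeta_i)}{\mu(\zeta_i)}\,\psi_{i,6}\lesssim\chi_{\{\rho(\cdot,\omega_i)\le6\}}.
\]
Let $g(\eta)$ be the inner norm in the definition of $\|\lambda|Y^\flat\|$. By bounded overlap, $g(\eta)^p\asymp\sum_i|\lambda_i|^pm(\zeta_i)^p\psi_{i,6}(\eta)$. Put
\[
a_k=\Big(\sum_{i\in I_k}|\lambda_i|^pm(\zeta_i)^p\mu(\zeta_i)/\nu(\zeta_i)\Big)^{1/p}.
\]
Then $g(\eta)\gtrsim a_k$ if $\rho(\eta,\eta_k)\le1/3$, and $g(\eta)\lesssim\max\{a_k:\rho(\eta,\eta_k)\le7\}$ for all $\eta$. The $\rho$-balls about the $\eta_k$ of either radius have bounded overlap, and their measure is comparable to $\nu(\zeta_i)$ for $i\in I_k$. Integration in $\eta$ completes the proof.
\end{proof}

Let $\cC f=(Vf(\zeta_i))_{i\in I}$. For invariant $f$ these numbers are, up to unimodular factors, the coefficients $\langle f,\Omega(x_i,\omega_i)\varphi\rangle$, where $\Omega(x,\omega)=\int_GM_{A\omega}T_{Ax}\,dA$ is the averaged shift used in \cite{Rau}. Part (a) of the next theorem says that the functions $\Omega(x_i,\omega_i)\varphi$ form a (quasi-)Banach frame.

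\begin{Theorem}\label{thm_retract}
Let finitely many spaces $Y=L^{p,q}_m$ be given. If $\delta$ is small enough, then for every $\delta$-net and each given $Y$ the map $\cC:(M^{p,q}_m)_G\to Y^\flat$ is bounded, and the following hold.
\begin{itemize}
\item[(a)] There is a bounded linear operator $\cR:Y^\flat\to(M^{p,q}_m)_G$ with $\cR\cC=\Id$.
\item[(b)] There are coordinate projections $\Pi_1,\dots,\Pi_N$ and bounded linear operators $\cE_r:Y^\flat\to(M^{p,q}_m)_G$ with $\sum_{r=1}^N\Pi_r\cC\cE_r=\Id$.
\end{itemize}
The operators for different $Y$ agree on the intersections of their domains.
\end{Theorem}
\begin{proof}
The boundedness of $\cC$ follows from \eqref{max} and \eqref{sample}. Write $\phi_i=\phi_{\zeta_i}$. Note that $\lambda^*$ is polynomially bounded for $\lambda\in Y^\flat$.

(a) The set of points having a foot in $U(\zeta_i,\delta)$ is closed and invariant. By Lemma \ref{lem_foot} these sets cover $\C^d$. Passing to subsets, we obtain a partition of $\C^d$ into invariant Borel sets $D_i$. Define
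\[
Q\lambda=\sum_i\lambda_i\chi_{D_i}V\phi_i,\qquad V(\cR_0\lambda)=PQ\lambda.
\]
By Theorem \ref{thm_peak} we have $|Q\lambda|\lesssim\lambda^*$, hence $|V(\cR_0\lambda)|\lesssim\lambda^*$. So $\cR_0:Y^\flat\to(M^{p,q}_m)_G$ is bounded.

Let $f\in(M^{p,q}_m)_G$ and $z\in D_i$, and let $z_0\in U(\zeta_i,\delta)$ be a foot of $z$. The distribution $g=f-Vf(\zeta_i)\phi_i$ is invariant, and $Vg$ vanishes on $G\zeta_i$. By \eqref{schwarz} we have $|Vg(z_0)|\le C\delta f^*(z_0)$. Now \eqref{conc} gives
\[
|Vf(z)-Q\cC f(z)|=|Vg(z)|\le C\delta f^*(z_0)e^{-\pi|z-z_0|^2/2}\le C'\delta f^*(z).
\]
Applying $P$, we get $|V(f-\cR_0\cC f)|\le C''\delta f^*$, where $C''$ depends only on $G$. By \eqref{max}, for small $\delta$ the operator $\Id-\cR_0\cC$ has norm at most $1/2$ on each of the given spaces. We take $\cR=\sum_{n\ge0}(\Id-\cR_0\cC)^n\cR_0$.

(b) Put $\cE\lambda=\sum_i\lambda_i\phi_i$, where the series of Bargmann transforms converges locally uniformly. Since $|V(\cE\lambda)|\lesssim\lambda^*$, the operator $\cE$ is bounded. Given $L>0$, the packing bound and a greedy colouring split $I$ into finitely many sets $I^{(r)}$ within which the $\rho$-distances are at least $L$. Let $\Pi_r$ be the corresponding projections. For $\lambda\in\Pi_rY^\flat$ and $j\in I^{(r)}$, Theorem \ref{thm_peak} gives
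\[
|(\cC\cE\lambda)_j-\lambda_j|\le Ce^{-L}\lambda^*(\zeta_j).
\]
By Lemma \ref{lem_seq}, for large $L$ the operator $\Pi_r\cC\cE$ is inverted on $\Pi_rY^\flat$ by a Neumann series. We take $\cE_r=\cE(\Pi_r\cC\cE)^{-1}\Pi_r$.

The series defining $\cR$ and $\cE_r$ are the same for all given $Y$, which proves the last assertion.
\end{proof}

\subsection{Embeddings of invariant modulation spaces}

Let $Y_j=L^{p_j,q_j}_{m_j}$ for $j=1,2$. With $a_+=\max\{a,0\}$ put
\[
\alpha=\frac1{p_1}-\frac1{p_2},\qquad\beta=\frac1{q_1}-\frac1{q_2},\qquad\frac1{p^*}=(-\alpha)_+,\qquad\frac1{q^*}=(-\beta)_+.
\]
Let $\cN_1=\{z:\dist(z,\cN)\le1\}$.

\begin{Theorem}\label{thm_embed}
Let $G\subset O(d)$ be a closed subgroup, let $0<p_j,q_j\le\infty$, and let $m_1,m_2$ be invariant weights. Put
\[
\Gamma=\frac{m_2}{m_1}\Big(\frac{\mu}{\nu}\Big)^{-\alpha_+}\nu^{-\beta_+}\chi_{\cN_1}.
\]
\begin{itemize}
\item[(a)] There is a continuous embedding $J:(M^{p_1,q_1}_{m_1})_G\hookrightarrow(M^{p_2,q_2}_{m_2})_G$ if and only if $\Gamma\in L^{p^*,q^*}$.
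\item[(b)] It is compact if and only if $\|\Gamma\chi_{\{|z|>R\}}|L^{p^*,q^*}\|\to0$ as $R\to\infty$.
\end{itemize}
\end{Theorem}
\begin{proof}
Take a net as in Theorem \ref{thm_retract} and let $J^\flat$ be the formal inclusion of $Y_1^\flat$ in $Y_2^\flat$. The identities
\begin{equation}\label{factor}
J=\cR J^\flat\cC,\qquad J^\flat=\sum_{r=1}^N\Pi_r\cC J\cE_r
\end{equation}
show that $J$ is bounded, or compact, if and only if $J^\flat$ is. By Lemma \ref{lem_seq}, $J^\flat$ is equivalent to the diagonal operator $D_h:\ell^{p_1,q_1}\to\ell^{p_2,q_2}$ with entries
\begin{equation}\label{defh}
h_i=\Big(\frac{m_2}{m_1}\Big(\frac\mu\nu\Big)^{-\alpha}\nu^{-\beta}\Big)(\zeta_i).
\end{equation}
H\"older's inequality and its converse, applied first in each $I_k$ and then in $k$, give $\|D_h\|=\|h|\ell^{p^*,q^*}\|$.

Let $h^R$ be the restriction of $h$ to the indices with $|\zeta_i|>R$. If $\|h^R|\ell^{p^*,q^*}\|\to0$, then $D_h$ is a limit of operators of finite rank. Otherwise there are unit vectors, with supports moving to infinity, whose images have norms bounded below. These images tend to zero in each coordinate, so $D_h$ is not compact.

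Finally, apply Lemma \ref{lem_seq} with the exponents $p^*,q^*$ and the weight $m_*=(m_2/m_1)(\mu/\nu)^{-\alpha_+}\nu^{-\beta_+}$. Since $\widehat{m_*}(\zeta_i)=h_i$, we obtain, uniformly in $I'\subset I$,
\[
\|h\chi_{I'}|\ell^{p^*,q^*}\|\asymp\|m_*\chi_{\bigcup_{i\in I'}U(\zeta_i,6)}|L^{p^*,q^*}\|.
\]
The union of all $U(\zeta_i,6)$ contains $\cN_1$ and is contained in finitely many translates of $\cN_1$. The same holds for the parts outside a ball, after changing its radius by a constant. This proves both assertions.
\end{proof}

\begin{Remark}\label{rem_corr}
The factor $\chi_{\cN_1}$ cannot be omitted. If $\dim G>0$, then $v=1+\dist(\cdot,\cN)$ is an unbounded invariant weight, and yet $(M^p_v)_G=(M^p)_G$. Hence the necessity statements in \cite[Theorems 2.7 and 2.12]{Rau} do not hold in general. They rest on interpolation at all sufficiently separated orbits \cite[Theorem 2.3]{Rau}, which \eqref{conc} rules out far from $\cN$. The radial embedding theorem \cite[Theorem 3.5]{Rau} is correct, and is a special case of the next result.
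\end{Remark}

Write $M^{p,q}_s$ for the space with weight $(1+|\omega|)^s$, and let
\[
\kappa=\min\{\dim Gx:\ x\in\R^d,\ x\ne0\}.
\]

\begin{Theorem}\label{thm_sob}
Let $0<p_j,q_j\le\infty$, $s,t\in\R$ and $\beta=1/q_1-1/q_2$.
\begin{itemize}
\item[(a)] We have $(M^{p_1,q_1}_s)_G\hookrightarrow(M^{p_2,q_2}_t)_G$ if and only if $p_1\le p_2$ and either
\[
q_1\le q_2,\quad t-s\le\kappa\beta,\qquad\text{or}\qquad q_1>q_2,\quad t-s<d\beta.
\]
\item[(b)] The embedding is compact if and only if $\kappa\ge1$, $p_1<p_2$ and $t-s<\min\{\kappa\beta,d\beta\}$.
\end{itemize}
\end{Theorem}
\begin{proof}
For a unit vector $z\in\C^d$ choose a $\kappa$-dimensional subspace of $\fg$ on which $X\mapsto Xz$ is injective. On a small ball in this subspace the maps $X\mapsto e^Xz'$ are uniformly bi-Lipschitz for $z'$ near $z$. So for $r\le1$ the orbit $Gz'$ contains at least $cr^{-\kappa}$ points with mutual distances greater than $2r$, and $\theta_{z'}(r)\lesssim r^\kappa$. By compactness of the sphere and scaling,
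\[
\mu(z)\gtrsim(1+|z|)^\kappa\qquad\text{for all }z.
\]
If $x_0\neq0$ has an orbit of dimension $\kappa$, then $\mu(rx_0,0)=\mu(0,rx_0)\asymp r^\kappa$ for $r\ge1$.

The cone $\cN$ contains $\{x=0\}$ and $\{\omega=0\}$. If $p_1>p_2$, then $p^*<\infty$ and $\Gamma\asymp1$ on $\{|\omega|\le1\}$, so there is no embedding. Let $p_1\le p_2$. Since $\mu\ge\nu$ everywhere and $\mu\asymp\nu$ for $|x|\le1$, we have
\[
\|\Gamma(\cdot,\omega)\|_\infty\asymp g(\omega):=(1+|\omega|)^{t-s}\nu(\omega)^{-\beta_+}.
\]
The condition $g\in L^{q^*}(\R^d)$ is the one stated in (a).

Assume this condition. If $\kappa\alpha=0$, then $\Gamma\asymp1$ on the unit balls about $(rx_0,0)$. If $\beta\ge0$ and $t-s=\kappa\beta$, the same holds about $(0,rx_0)$. In both cases the embedding is not compact. In all other cases the tails of $g$ tend to zero in $L^{q^*}$, and $\Gamma(x,\omega)\to0$ as $|x|\to\infty$, uniformly for bounded $\omega$. So the embedding is compact.
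\end{proof}

\subsection{Entropy numbers}

The entropy number $e_n(S)$ of an operator $S$ is the infimum of all $\eps>0$ such that the image of the unit ball is covered by $2^{n-1}$ balls of radius $\eps$. We use the following theorem of K\"uhn \cite{Ku}.

\begin{Theorem}\label{thm_kuehn}
Let $0<p,q\le\infty$ and let $(\sigma_n)$ be positive and non-increasing. Suppose that $\sigma_n\asymp\sigma_{2n}$ and that $\sup_{k\le n}\sigma_nn^a/(\sigma_kk^a)<\infty$ for some $a>(1/q-1/p)_+$. Then $e_n(D_\sigma:\ell^p\to\ell^q)\asymp n^{1/q-1/p}\sigma_n$.
\end{Theorem}

By \eqref{factor} and the multiplicativity and additivity of entropy numbers \cite[Section 1.3.1]{ET}, every embedding in Theorem \ref{thm_embed} satisfies
\begin{equation}\label{transfer}
e_{Nn}(D_h)\lesssim e_n(J)\lesssim e_n(D_h).
\end{equation}
We evaluate these quantities only for $p_1=q_1=p$ and $p_2=q_2=q$. If the non-increasing rearrangement $(h_{(n)})$ of $h$ satisfies the hypotheses of Theorem \ref{thm_kuehn}, then \eqref{transfer} gives
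\begin{equation}\label{entropy_h}
e_n(J)\asymp n^{-\alpha}h_{(n)},\qquad\alpha=1/p-1/q.
\end{equation}
It remains to count the points of a net according to the size of their orbits.

Let $\cH$ be the set of isotropy groups $G_x$ of non-zero vectors $x\in\R^d$. For $H\in\cH$ with Lie algebra $\fh$ put
\[
k_H=\dim G/H,\qquad c_H=\dim(\R^d)^H-\dim(\fg/\fh)^H,
\]
where the superscript denotes fixed vectors. Thus $k_H$ is the dimension of an orbit of type $H$, and $c_H$ is the dimension of the set of such orbits in $\R^d/G$. If $H=G_x$, the normal space $(\fg x)^\perp$ splits as $\R^{c_H}\oplus W_H$, where $H$ acts trivially on the first summand and fixes only $0$ in the second. The first summand contains $x$, so $c_H\ge1$. As $H$-modules,
\begin{equation}\label{module}
\R^d\cong\fg/\fh\oplus\R^{c_H}\oplus W_H.
\end{equation}
A \emph{chain} is a sequence $\bH=(H_1\supsetneq\dots\supsetneq H_l)$ in $\cH$. Its length is at most $d$, because the spaces $(\R^d)^{H_j}$ increase strictly.

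Objects belonging to the action of $H$ on $W_H$ are marked by a prime, as in $\cN',\rho',\mu'$. They depend only on the image of $H$ in $O(W_H)$. We denote by $\fm$ an $H$-invariant complement of $\fh$ in $\fg$. Recall from the slice theorem that $G_{x+v}=H_v$ for all small $v\perp\fg x$.

The next two lemmas describe the local structure of the action. The second is a metric form of the local model of a symplectic quotient, compare \cite{SL}.

\begin{Lemma}\label{lem_types}
Let $H=G_x\in\cH$. The isotropy groups in $H$ of the non-zero vectors of $W_H$ are exactly the $K\in\cH$ with $K\subsetneq H$. They satisfy $k_K=k_H+k'_K$ and $c_K=c_H+c'_K$.
\end{Lemma}
\begin{proof}
One inclusion follows from the slice theorem. The formulas follow from \eqref{module} and the isomorphism $\fg/\mathfrak k\cong\fg/\fh\oplus\fh/\mathfrak k$ of $K$-modules.

Conversely let $K=G_y\subsetneq H$. We first recall why the points with isotropy group $K$ are dense in $(\R^d)^K$. For $v\in(\R^d)^K$, approximate the map $Ay\mapsto Av$ by polynomials and average over $G$. This shows that the values at $y$ of equivariant polynomial maps $\R^d\to\R^d$ fill $(\R^d)^K$. The same then holds at all $y'$ in a Zariski open subset of $(\R^d)^K$. The group $G_{y'}$ fixes these values, hence fixes $y$, so $G_{y'}=K$.

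Take such a point $y'$ near $x$ and write it as $e^X(x+v)$ with small $X\in\fm$ and $v\perp\fg x$. These coordinates are unique and $H$-equivariant, so $K$ commutes with $X$. Hence $K=G_{x+v}=H_v$, and the component of $v$ in $W_H$ is the required vector.
\end{proof}

\begin{Lemma}\label{lem_chart}
Let $0\ne\zeta\in\cN$ and $H=G_\zeta$. Then $H\in\cH$. Moreover there are $\eps>0$ and a smooth map $\xi$ from $\{(y,w)\in\C^{c_H}\times(W_H)_\C:|y|,|w|\le\eps\}$ to $\C^d\setminus\{0\}$ with the following properties.
\begin{itemize}
\item[(a)] For $0<\eps'\le\eps$, the points $A\xi(y,w)$ with $A\in G$, $w\in\cN'$ and $|y|,|w|\le\eps'$ form a neighbourhood of $\zeta$ in $\cN$.
\item[(b)] $\rho(\xi(y,w),\xi(\tilde y,\tilde w))\asymp|y-\tilde y|+\rho'(w,\tilde w)$.
\item[(c)] $\mu(R\,\xi(y,w))\asymp R^{k_H}\mu'(Rw)$ for $R\ge1$.
\end{itemize}
\end{Lemma}
\begin{proof}
Write $\zeta=(x,\omega)$. Since $\omega\perp\fg x$, the slice theorem gives $H=G_x\cap G_\omega=G_{x+t\omega}$ for small $t>0$. So $H\in\cH$.

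For $X,Y\in\fg$ the number $\langle X\zeta,Y\zeta\rangle$ is real, because $\langle[X,Y]\zeta,\zeta\rangle=0$. Hence $\fg\zeta+\ii\fg\zeta$ is a direct sum, isomorphic to $(\fg/\fh)_\C$. By \eqref{module}, its orthogonal complement $S$ may be identified with $\C^{c_H}\oplus(W_H)_\C$ as a unitary $H$-module. Each point near $\zeta$ lies in the orbit of a point $z=\zeta+\ii Y\zeta+v$ with small $Y\in\fm$ and $v\in S$.

At $(Y,v)=0$, the differential of $\langle Xz,z\rangle$ is $(Y,v)\mapsto-2\ii\langle X\zeta,Y\zeta\rangle$. By the implicit function theorem, the equations $\langle Xz,z\rangle=0$ for $X\in\fm$ have a unique small solution $Y=Y(v)$. It is smooth, its differential at $0$ vanishes, and by uniqueness it is $H$-equivariant. Put $\xi(v)=\zeta+\ii Y(v)\zeta+v$. For $Z\in\fh$ we have $Z\zeta=0$, and so
\[
\langle Zz,z\rangle=\langle ZY\zeta,Y\zeta\rangle+\langle Zv,v\rangle.
\]
The first term on the right is imaginary. It is also real, since $ZY\zeta=[Z,Y]\zeta$. Thus it vanishes, and $\xi(y,w)\in\cN$ if and only if $w\in\cN'$. This proves (a).

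The map $(X,v)\mapsto e^X\xi(v)$ on $\fm\times S$ is an immersion at $0$. So there is $\eps_0>0$ such that
\begin{equation}\label{bilip}
|e^XB\xi(v)-\xi(\tilde v)|\asymp\|X\|+|Bv-\tilde v|
\end{equation}
for $X\in\fm$ with $\|X\|<\eps_0$, $B\in H$ and small $v,\tilde v$. For all $A\in G$ not of this form $e^XB$, the distance $|A\xi(v)-\xi(\tilde v)|$ is bounded below if $\eps$ is small. This proves (b).

In the coordinates $e^XB$, Haar measure is comparable to $dX\,dB$. For large $R$, \eqref{bilip} places the set $\{A:|A\xi(y,w)-\xi(y,w)|\le1/R\}$ between two sets of the form $\{e^XB:\|X\|\le c/R,\ |Bw-w|\le c/R\}$. By Lemma \ref{lem_geo}(a), both have measure comparable to $R^{-k_H}/\mu'(Rw)$. This proves (c) for large $R$. For bounded $R$ both sides are comparable to $1$.
\end{proof}

For $u\in\N_0^l$ we write $|u|=u_1+\dots+u_l$.

\begin{Lemma}\label{lem_dec}
There are a finite list of chains $\bH=(H_1,\dots,H_l)$, with repetitions and the empty chain allowed, and sets $\cN(\bH,u)$, $u\in\N_0^l$, with union $\cN$, such that:
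\begin{itemize}
\item[(a)] $1+|z|\asymp2^{|u|}$ and $\mu(z)\asymp2^{\sum_jk_{H_j}u_j}$ on $\cN(\bH,u)$;
\item[(b)] the least number of sets $U(z,1)$ covering $\cN(\bH,u)$ is comparable to $2^{\sum_j2c_{H_j}u_j}$;
\item[(c)] each $U(z,1)$ meets a bounded number of the sets $\cN(\bH,u)$.
\end{itemize}
The list can be chosen to contain any given chain.
\end{Lemma}
\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Take $\zeta,H,\xi,\eps$ as in Lemma \ref{lem_chart}. Since $\dim W_H<d$, there is a decomposition of $\cN'$ into sets $\cN'(\bH',u')$. Let $C_0\geq1$ be such that $C_0^{-1}2^{|u'|}\le1+|w|\le C_02^{|u'|}$ on these sets, and choose $n_0\in\N$ with $C_02^{-n_0}\le\eps$. By Lemma \ref{lem_types}, $\bH=(H,\bH')$ is a chain. For $u=(u_1,u')$ put $R=2^{n_0+|u|}$ and
\[
\cN(\bH,u)=\{RA\,\xi(y,w/R):\ A\in G,\ |y|\le\eps,\ w\in\cN'(\bH',u')\}.
\]

Property (a) follows from Lemma \ref{lem_chart}(c) and $k_{H_j}=k_H+k'_{H_j}$. By Lemma \ref{lem_chart}(b), the quotient $\cN(\bH,u)/G$ is uniformly bi-Lipschitz equivalent to the product of $\cN'(\bH',u')$, with the distance $\rho'$, and a ball of radius $\eps R$ in $\C^{c_H}$. By the packing bound its covering number is therefore comparable to $R^{2c_H}2^{\sum_{j\ge2}2c'_{H_j}u_j}$. Since $c_{H_j}=c_H+c'_{H_j}$, this is (b). A set $U(z,1)$ meeting $\cN(\bH,u)$ determines $|u|$ up to a bounded error. For each value of $|u|$ it confines $w$ to a set of bounded $\rho'$-diameter. So (c) follows from the induction hypothesis.

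Put $\eps'=2^{-n_0-1}/C_0$. If $w\in\cN'$, $|w|\le\eps'$ and $2^n\ge1/\eps'$, then $2^nw$ lies in some $\cN'(\bH',u')$ with $|u'|\le n-n_0$. Hence, for all large $n$, our sets cover the dilate by $2^n$ of the neighbourhood in Lemma \ref{lem_chart}(a). Finitely many such neighbourhoods cover $\{z\in\cN:1\le|z|\le2\}$. The sets built from them cover $\cN$ except for a bounded part containing $0$, which we assign to the empty chain.

To include a given chain $(H_1,\dots,H_l)$, add a chart at a point $(x,0)$ with $G_x=H_1$. By Lemma \ref{lem_types} and induction, the list for $W_{H_1}$ may be taken to contain $(H_2,\dots,H_l)$.
\end{proof}

Let $v_s(z)=(1+|z|)^s$.

\begin{Theorem}\label{thm_entropy}
Let $G\subset O(d)$ be a closed subgroup, $m$ an invariant weight, $0<p,q\le\infty$, $s\in\R$ and $\alpha=1/p-1/q$. Put
\[
\gamma=\min_{H\in\cH}\frac{s+\alpha k_H}{2c_H},
\]
and let $l_*$ be the greatest length of a chain all of whose members attain this minimum. There is a compact embedding $J:(M^p_{mv_s})_G\hookrightarrow(M^q_m)_G$ if and only if $\gamma>\max\{0,-\alpha\}$. In that case
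\[
e_n(J)\asymp n^{-\alpha-\gamma}(\log n)^{(l_*-1)\gamma},\qquad n\ge2.
\]
\end{Theorem}
\begin{proof}
By \eqref{defh} we have $1/h_i=v_s(\zeta_i)\mu(\zeta_i)^\alpha$. If $\gamma\le0$, apply Lemma \ref{lem_dec}(a) to a chain consisting of one minimizing group. It shows that $h$ does not tend to zero, so there is no compact embedding.

Let $\gamma>0$. We claim that for large $t$
\begin{equation}\label{count}
\#\{i:1/h_i\le2^t\}\asymp2^{t/\gamma}\,t^{l_*-1}.
\end{equation}
Choose the list in Lemma \ref{lem_dec} so that it contains a chain of $l_*$ minimizing groups. For a chain in the list put $a_j=s+\alpha k_{H_j}>0$ and
\[
\Sigma_\bH(t)=\sum_{u\in\N_0^l,\ \sum a_ju_j\le t}2^{\sum2c_{H_j}u_j}.
\]
By (b) and the packing bound, the number of $i$ for which $U(\zeta_i,1)$ meets $\cN(\bH,u)$ is comparable to $2^{\sum2c_{H_j}u_j}$. By (a), these $i$ satisfy $1/h_i\asymp2^{\sum a_ju_j}$. Each $i$ is counted at least once and, by (c), boundedly often. So the left side of \eqref{count} lies between constant multiples of $\sum_\bH\Sigma_\bH(t-C)$ and $\sum_\bH\Sigma_\bH(t+C)$.

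Write $2c_{H_j}=a_j/\gamma-b_j$ with $b_j\ge0$, and let $r\le l_*$ be the number of $j$ with $b_j=0$. The general term of $\Sigma_\bH(t)$ is $2^{\sum a_ju_j/\gamma}2^{-\sum b_ju_j}$. Suppose $r\ge1$. If the variables with $b_j>0$ are fixed, the sum of the first factor over the other $r$ variables is $O(2^{t/\gamma}t^{r-1})$. It has exactly this order when the fixed variables are zero. The second factor is summable over the fixed variables, so $\Sigma_\bH(t)\asymp2^{t/\gamma}t^{r-1}$. For $r=0$ we get $\Sigma_\bH(t)\lesssim2^{t/\gamma}$ in the same way. This proves \eqref{count}.

Inverting \eqref{count} gives $h_{(n)}\asymp n^{-\gamma}(\log n)^{(l_*-1)\gamma}$. For $\alpha\ge0$ the operator $D_h$ is thus compact. For $\alpha<0$ it is bounded, and then compact, if and only if $h\in\ell^{-1/\alpha}$, that is, $\gamma>-\alpha$. The formula for $e_n(J)$ follows from \eqref{entropy_h}.
\end{proof}

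\begin{Remark}
The logarithm does occur. Let $G=SO(d_1)\times\dots\times SO(d_r)$ with all $d_j\ge2$. A vector whose non-zero blocks are indexed by a set $E$ has $k_H=\sum_{j\in E}(d_j-1)$ and $c_H=\#E$. Suppose that the least block dimension $d_0$ occurs $l$ times. Then for $p<q$
\[
e_n\big((M^p_m)_G\hookrightarrow(M^q_m)_G\big)\asymp n^{-(d_0+1)\alpha/2}(\log n)^{(l-1)(d_0-1)\alpha/2}.
\]
\end{Remark}

\section{Radial Time-Frequency Analysis}

From now on $G=SO(d)$ with $d\ge2$, and $e_1$ is a fixed unit vector of $\R^d$. The cone $\cN$ consists of the linearly dependent pairs $(x,\omega)$, that is, of the points $we$ with $w\in\C$ and $e\in S^{d-1}$. We have
\begin{equation}\label{radial}
\rho(we_1,\tilde we_1)=\min_\pm|w\pm\tilde w|,\qquad\mu(we)\asymp(1+|w|)^{d-1},\qquad\nu(\omega)\asymp(1+|\omega|)^{d-1}.
\end{equation}
All groups in $\cH$ are conjugate, with $k_H=d-1$ and $c_H=1$. So $\kappa=d-1$ and $l_*=1$.

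\subsection{Radial Gabor Frames}

Cappiello, Rodino and Toft \cite{CRT} showed that $f$ is radial exactly when $\cB f$ is an entire function of $z\cdot z=\sum z_j^2$. The next theorem describes this correspondence on modulation spaces.

\begin{Theorem}\label{thm_iso}
For radial $f\in\cS'(\R^d)$ define $\cT f\in\cS'(\R)$ by $\cB(\cT f)(w)=\cB f(we_1)$. For all $0<p,q\le\infty$ and all invariant weights $m$, the map $\cT$ is an isomorphism of $(M^{p,q}_m)_{rad}(\R^d)$ onto the even elements of $M^{p,q}_{\widetilde m}(\R)$, where
\[
\widetilde m(x,\omega)=m(xe_1,\omega e_1)\,(1+|x|+|\omega|)^{\frac{d-1}{p}}\,(1+|\omega|)^{\frac{d-1}{q}-\frac{d-1}{p}}.
\]
\end{Theorem}
\begin{proof}
For the group $\{\pm1\}$ acting on $\R$ we have $\cN=\C$ and $\mu\asymp\nu\asymp1$. Let $(w_i)$ be a $1$-net for this group. By \eqref{radial}, $(w_ie_1)$ is a $1$-net for $SO(d)$, and the same partition $(I_k)$ serves for both. By Lemma \ref{lem_seq}, the two sequence spaces coincide.

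Let $f\in(M^{p,q}_m)_{rad}$ and $\lambda_i=f^*(w_ie_1)$. Then $|V(\cT f)|\lesssim\lambda^*$ on $\C$. So $\cT$ is bounded by \eqref{max} and Lemma \ref{lem_seq}. It is injective by Lemma \ref{lem_foot}.

Given an even $g\in M^{p,q}_{\widetilde m}(\R)$, the function $F(z)=\cB g(\sqrt{z\cdot z})$ is entire and invariant. Put $\lambda_i=g^*(w_i)$. If $we$ is a foot of $z$, then
\[
|F(z)|e^{-\pi|z|^2/2}\le|Vg(w)|e^{-\pi|z-we|^2/2}\lesssim\lambda^*(z),
\]
where $\lambda^*$ is now formed on $\C^d$. Hence $F=\cB f$ with $\|f|M^{p,q}_m\|\lesssim\|g|M^{p,q}_{\widetilde m}\|$, and $\cT f=g$.
\end{proof}

The frames in \cite[Theorems 3.3 and 3.4]{Rau} have a third index for the angle between $x$ and $\omega$, and they require sufficiently small lattice constants. For the Gaussian window the angle can be dropped, and the admissible constants can be found exactly.

\begin{Theorem}\label{thm_frame}
Let $a,b>0$ and $g_{j,k}=\Omega(aje_1,bke_1)\varphi$ for $j,k\in\Z$. The functions $(1+|j|+|k|)^{(d-1)/2}g_{j,k}$ form a frame of $L^2_{rad}(\R^d)$ if and only if $ab<1$. In that case, for all $0<p,q\le\infty$, all invariant weights $m$ and $f\in(M^{p,q}_m)_{rad}$,
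\[
\|f|M^{p,q}_m\|\asymp\Big(\sum_k\Big(\sum_j|\langle f,g_{j,k}\rangle|^p\,\widetilde m(aj,bk)^p\Big)^{q/p}\Big)^{1/q}.
\]
\end{Theorem}
\begin{proof}
We have $|\langle f,g_{j,k}\rangle|=|V(\cT f)(aj,bk)|$. By the theorem of Lyubarskii and of Seip and Wallst\'en, the one-dimensional Gaussian Gabor system on $a\Z\times b\Z$ is a frame of $L^2(\R)$ if and only if $ab<1$ \cite[Theorem 7.5.3]{GrBook}. It then has a dual window in $\cS(\R)$ \cite[Chapter 13]{GrBook}, and the weighted $\ell^{p,q}$ norm of the coefficients is an equivalent quasi-norm on $M^{p,q}_{\widetilde m}(\R)$ \cite{GaS}. With Theorem \ref{thm_iso} this proves the assertions for $ab<1$.

If $ab\ge1$, the lower frame bound fails on $\R$. So for every $\eps>0$ there is $g\in\cS(\R)$ with $\|g\|_2=1$ whose coefficients have $\ell^2$ norm less than $\eps$. Let $g_n(t)=g(t-an)+g(-t-an)$ and $\widetilde m=(1+|x|+|\omega|)^{(d-1)/2}$. After division by $\widetilde m(an,0)$, the norm of $g_n$ in $M^2_{\widetilde m}$ tends to $\sqrt2$, while the weighted $\ell^2$ norm of its coefficients has upper limit at most $2\eps$. Both statements follow from the rapid decay of $Vg$. The functions $\cT^{-1}g_n$ show that there is no lower frame bound in $L^2_{rad}(\R^d)$.
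\end{proof}

\subsection{Embeddings of radial modulation spaces}

Theorem \ref{thm_sob} with $\kappa=d-1$ lists all continuous and all compact embeddings between the spaces $(M^{p,q}_s)_{rad}$. We now give the exact order of the entropy numbers. Part (b) covers every compact embedding in \cite[Theorem 3.5]{Rau}.

\begin{Theorem}\label{thm_rad}
Let $d\ge2$, $0<p,q\le\infty$, $\alpha=1/p-1/q$ and $s,t\in\R$.
\begin{itemize}
\item[(a)] Let $m$ be an invariant weight. There is a compact embedding $(M^p_{mv_s})_{rad}\hookrightarrow(M^q_m)_{rad}$ if and only if $s>\max\{-(d-1)\alpha,-(d+1)\alpha\}$. Its entropy numbers then satisfy
\[
e_n\asymp n^{-\frac{(d+1)\alpha+s}{2}}.
\]
\item[(b)] If $p<q$ and $t-s<(d-1)\alpha$, then for $n\geq2$
\[
e_n\big((M^p_s)_{rad}\hookrightarrow(M^q_t)_{rad}\big)\asymp
\begin{cases}
n^{-\frac{(d+1)\alpha+s-t}{2}},&s-t<(d-1)\alpha,\\
n^{-d\alpha}(\log n)^{(d-1)\alpha},&s-t=(d-1)\alpha,\\
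n^{-d\alpha},&s-t>(d-1)\alpha.
\end{cases}
\]
\end{itemize}
\end{Theorem}
\begin{proof}
Part (a) is Theorem \ref{thm_entropy} with $\gamma=(s+(d-1)\alpha)/2$ and $l_*=1$.

For (b) use the net $(\delta je_1,\delta ke_1)$, indexed by $\Z^2$ modulo sign. Put $a=(d-1)\alpha>0$ and $b=s-t+a>0$. By \eqref{defh} and \eqref{radial},
\[
1/h_{j,k}\asymp(1+|k|)^{b-a}(1+|j|+|k|)^a.
\]
The right side can be at most $T$ only if $1+|k|\le T^{1/b}$. For such $k$ it is at most $T$ for $O(T^{1/a}(1+|k|)^{1-b/a})$ values of $j$, and this order is attained when $1+|k|\le T^{1/b}/2$. Hence for large $T$
\[
\#\{(j,k):1/h_{j,k}\le T\}\asymp T^{1/a}\sum_{1\le k\le T^{1/b}}k^{1-b/a}\asymp
\begin{cases}
T^{2/b},&b<2a,\\
T^{1/a}\log T,&b=2a,\\
T^{1/a},&b>2a.
\end{cases}
\]
So $h_{(n)}$ has the order $n^{-b/2}$, $(n^{-1}\log n)^a$ or $n^{-a}$, respectively, and \eqref{entropy_h} completes the proof.
\end{proof}

For example, the Feichtinger algebra $S_0=M^1$ satisfies
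\[
e_n\big((S_0)_{rad}(\R^d)\hookrightarrow L^2_{rad}(\R^d)\big)\asymp n^{-(d+1)/4},
\]
whereas \eqref{old} gives the exponent $(d+2)/6$. Part (a) also shows that symmetry helps when $p>q$. The condition for radial functions is $s>(d+1)(1/q-1/p)$, while Theorem \ref{thm_entropy} for the trivial group requires $s>2d(1/q-1/p)$.

\begin{Remark}
Linear approximation improves in the same way. Let $p<q$, and let $\Pi$ be the projection onto $n$ coordinates where $h$ is largest. The operator $\cR\Pi\cC$ has rank at most $n$, and by \eqref{factor}
\[
\|f-\cR\Pi\cC f|M^q_m\|\lesssim h_{(n+1)}\|f|M^p_m\|\asymp n^{-\frac{d-1}{2}\alpha}\|f|M^p_m\|,\qquad f\in(M^p_m)_{rad}.
\]
The bound for the approximation numbers in \cite[Remark 3.1]{Rau} has the exponent $\frac{d-1}{3}\alpha$.
\end{Remark}

\end{document}
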